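\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfm}{\mathsf m}
\newcommand{\sT}{\mathsf T}
\newcommand{\sL}{\mathsf L}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
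\renewcommand{\Im}{\operatorname{Im}}

\title[Acoustic imaging with damping and a potential]{Nonlinear acoustic imaging with damping and a potential: uniqueness and nonuniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study a quasilinear wave equation of Westervelt type with an unknown one-form, an unknown potential and an unknown nonlinearity. In three or more space dimensions, the Dirichlet-to-Neumann map determines the part of the causally accessible region where the nonlinearity is present. On that part it determines all the coefficients, up to a time-independent gauge. No convexity or nondegeneracy assumption is needed. We then show that uniqueness can fail on the remaining part. For the linear wave equation in Minkowski space, we construct two smooth real potentials which have the same Dirichlet-to-Neumann map and differ inside the accessible region.
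\end{abstract}
\maketitle

\section{Introduction}
At the intensities used in harmonic imaging, the pressure $p$ of an ultrasound wave obeys a quasilinear equation. Let $\Omega\subset\R^n$ be a bounded smooth domain with sound speed $c(x')>0$, and write $x=(t,x')$. With a damping coefficient $b_0$ and a potential $h_0$, the model is
\begin{equation}\label{acoustic}
\partial_t^2p-c^2(x')\Delta p+b_0(x)\partial_tp+h_0(x)p-\sum_{m\ge2}\beta_m(x)\partial_t^2(p^m)=0 .
\end{equation}
The medium is initially at rest. One prescribes $p=f$ on $\Sigma=(0,T)\times\partial\Omega$ and records $\partial_\nu p$ there. This defines the Dirichlet-to-Neumann map (DN map).

Without lower order terms, the nonlinearity was recovered in \cite{AUZ,UZ}. Damping was treated in \cite{Fu}, from data that include initial states. The closest earlier work is that of Zhang \cite{Zh}, which recovers a one-form and the nonlinearity from the DN map, up to a gauge function. It assumes that $n=3$, that the boundary is null-convex, that at every point some $\beta_m$ is nonzero, and that $2\beta_2^2+\beta_3$ vanishes on no open set. The recovery of the potential is left open there, and the gauge function is shown to be independent of $t$ only if the potentials are known to be gauge related.

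In this work we recover the potential and remove these assumptions, except for the presence of the nonlinearity. We prove that this last assumption cannot be removed.

\subsection{Main result}
Let $\Omega$ be a compact connected $n$-manifold with smooth boundary. Let $g$ be a known smooth Lorentzian metric on $M=\R\times\Omega$ for which $\partial_t$ is timelike and the level sets of $t$ are spacelike. We put $\square_g=\operatorname{div}_g\nabla$, and write $\la\cdot,\cdot\ra$ for the inner product of $g$. Consider
\begin{equation}\label{problem}
\begin{cases}
Pp:=\square_gp+\la b,dp\ra+hp=F(p):=\sum_{m\ge2}\beta_m\partial_t^2(p^m)&\text{in }(0,T)\times\Omega,\\
p=f\ \text{ on }\Sigma,\qquad p=\partial_tp=0\ \text{ on }\{t=0\}.
\end{cases}
\end{equation}
The one-form $b$ and the functions $h,\beta_m$ are smooth and real. The series $\sum\beta_m(x)s^m$ is assumed to converge, with all its derivatives, for small $|s|$. For $f\in C_c^\infty(\Sigma)$ small in a sufficiently strong $C^k$ norm, \eqref{problem} has a unique small solution, by the energy method; see \cite{DH} and \cite[Section 7.2]{Zh}. The DN map is
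\[
\Lambda_{b,h,F}f=\big(\partial_\nu p+\tfrac12\la b,\nu\ra p\big)\big|_\Sigma .
\]
Equality of DN maps will always mean equality for all sufficiently small $f$. As in \cite{Zh}, the accessible region is
\[
\W=I^+(\Sigma)\cap I^-(\Sigma)\cap M^o ,
\]
where $I^\pm$ denote chronological future and past, and $M^o$ is the interior of $M$. We set
\[
\cN=\{x\in\W:\ \beta_m(x)\ne0\text{ for some }m\ge2\}.
\]
Superscripts $(1)$ and $(2)$ distinguish two sets of coefficients. We first state the result for \eqref{acoustic}, where $g=-dt^2+c^{-2}(dx')^2$.

\begin{thm}\label{thm1}
Let $n\ge3$. Suppose that two equations \eqref{acoustic} with the same $c$ have the same DN map, and that $\cN^{(1)}$ is dense in $\W$. Then $b_0^{(1)}=b_0^{(2)}$, $h_0^{(1)}=h_0^{(2)}$ and $\beta^{(1)}_m=\beta^{(2)}_m$ in $\W$, for all $m\ge2$.
\end{thm}

The general result makes no assumption on the nonlinearity.

\begin{thm}\label{thm2}
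Let $n\ge3$ and $\Lambda_{b^{(1)},h^{(1)},F^{(1)}}=\Lambda_{b^{(2)},h^{(2)},F^{(2)}}$. Then $\cN^{(1)}=\cN^{(2)}=:\cN$, and there is a positive $\varrho\in C^\infty(\cN)$ with $\partial_t\varrho=0$ such that, in $\cN$,
\begin{equation}\label{gauge}
b^{(2)}=b^{(1)}+2\varrho^{-1}d\varrho,\qquad
h^{(2)}=h^{(1)}+\la b^{(1)},\varrho^{-1}d\varrho\ra+\varrho^{-1}\square_g\varrho,\qquad
\beta_m^{(2)}=\varrho^{m-1}\beta_m^{(1)} .
\end{equation}
If $\cN$ is dense in $\W$, then $\varrho$ extends to a smooth positive function on $\W\cup\Sigma$ with $\varrho|_\Sigma=1$, and all these identities hold in $\W$.
\end{thm}

It is natural to expect \eqref{gauge} to hold in all of $\W$ without the density assumption. For $F=0$, this is the uniqueness question in the Lorentzian Calder\'on problem for lower order terms. It has a negative answer.

\begin{thm}\label{thm3}
Let $n\ge2$, let $\Omega\subset\R^n$ be a bounded smooth domain with inradius $R$, let $g$ be the Minkowski metric, and let $0<T<2R$. There is $x_*\in M^o\cap\partial\W$ with the following property. For every neighborhood $U$ of $x_*$ there are real $h^{(1)},h^{(2)}\in C_c^\infty(U)$, which differ at some point of $\W$, such that
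\[
\Lambda_{0,h^{(1)},F}=\Lambda_{0,h^{(2)},F}
\]
for $F=0$, and more generally for every $F$ whose coefficients vanish in $U$.
\end{thm}

These potentials are not gauge equivalent in $\W$, since $b^{(1)}=b^{(2)}$ forces $d\varrho=0$. Thus uniqueness can fail in a ball of $\R^3$, with a nonlinearity that vanishes only on an arbitrarily small set. We make no claim about Theorem \ref{thm2} for $n=2$, or about the linear problem for $T\ge2R$.

The proof of Theorem \ref{thm2} uses the multi-fold linearization of Kurylev, Lassas and Uhlmann \cite{KLU}, with Gaussian beams as in \cite{FO,HUZ}. Reading a one-form from the leading amplitudes follows \cite{CLOP,Zh}, and reading a potential from the next amplitudes follows \cite{FO}. To separate the unknowns, we rotate the space spanned by the interacting covectors, and we let some of the covectors tend to zero. The second device is an analogue of the soft limits of scattering theory \cite{We}. Among recent related results, \cite{CLZ} treats semilinear equations with a potential, \cite{HUZh} treats nonlinear Klein--Gordon equations whose linear part is known, and \cite{QXYZ} treats the Jordan--Moore--Gibson--Thompson equation on simple manifolds with initial and final data.

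For the linear problem, uniqueness is known for coefficients analytic in time \cite{Es}, with data at the initial and final times \cite{Ki}, and under curvature bounds or near the Minkowski metric with long observation times \cite{AFO1,AFO2}; see also \cite{ORS}. The counterexamples of Oksanen and Sarkkinen \cite{OS} change the metric in a region that cannot exchange signals with the boundary. To our knowledge, Theorem \ref{thm3} is the first smooth counterexample for potentials, with data on the whole lateral boundary, inside the accessible region. The potentials consist of infinitely many thin oscillating layers, each of which cancels most of the error left by the previous ones. Corrections of rapidly increasing frequency go back to Nash \cite{Na}. Potentials for which a single solution is invisible are constructed in \cite{AB,Inv}, whereas here all incoming waves have to be handled at once.

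The paper is organized as follows. Section \ref{s2} describes the gauge and reduces Theorem \ref{thm1} to Theorem \ref{thm2}. Section \ref{s3} contains the geometry and the Gaussian beams, and Section \ref{s4} computes their interaction. Theorem \ref{thm2} is proved in Sections \ref{s5} and \ref{s6}. Sections \ref{s7} and \ref{s8}, which are independent of the others, prove Theorem \ref{thm3}.

\section{Gauge invariance}\label{s2}
Let $\varrho>0$ be smooth, and put $w=\varrho^{-1}\partial_t\varrho$. The operator $\varrho^{-1}P^{(1)}\varrho$ has the one-form and the potential given by the right-hand sides in \eqref{gauge}, and
\begin{equation}\label{Fgauge}
\varrho^{-1}F^{(1)}(\varrho p)=\sum_{m\ge2}\tilde\beta_m(\partial_t+mw)^2(p^m),\qquad \tilde\beta_m=\varrho^{m-1}\beta_m^{(1)} .
\end{equation}
If $\varrho\in C^\infty(M)$, $w=0$ and $\varrho|_\Sigma=1$, the substitution $p\mapsto\varrho p$ preserves the DN map \cite[Lemma 1]{Zh}. So the gauge in Theorem \ref{thm2} cannot be avoided.

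Up to an overall sign, \eqref{acoustic} has the form \eqref{problem}, and $b^{(2)}-b^{(1)}$ is a multiple of $dt$. In Theorem \ref{thm2}, $d\varrho$ is then a multiple of $dt$, and hence zero. Every point of $\W$ is joined to $\Sigma$ inside $\W\cup\Sigma$, so $\varrho=1$. This proves Theorem \ref{thm1}.

\section{Preliminaries}\label{s3}
\subsection{Lorentzian manifolds}
Only the times $0\le t\le T$ matter. We may therefore extend $g$ to a globally hyperbolic metric on $M_e=\R\times\Omega_e$, where $\Omega_e\supset\Omega$ is a closed manifold and the level sets of $t$ are spacelike. Causal relations and cut points refer to $M_e$. For a covector $\xi$ we write
\[
Q(\xi)=\la\xi,\xi\ra,\qquad E(\xi)=\xi(\partial_t).
\]
Note that $E(\xi)\ne0$ if $\xi\neq0$ is null.

Let $x\in\W$. Let $\cG_x^+$ be the set of null covectors at $x$ whose geodesic, followed to the future, first meets $\partial M$ at a point of $\Sigma$, transversally and strictly before the cut point of $x$. Define $\cG_x^-$ in the same way, going to the past. Both sets are invariant under multiplication by nonzero reals.

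\begin{lm}\label{good}
The sets $\cG_x^\pm$ are nonempty, and their unions over $x\in\W$ are open in the bundle of null covectors.
\end{lm}
\begin{proof}
Openness follows from transversality and the lower semicontinuity of the null cut function \cite[Chapter 9]{BEE}. Let $t_+\in(0,T)$ be the minimum of $t$ on $J^+(x)\cap\partial M$, attained at $y$. A causal curve $\gamma$ from $x$ to $y$ meets $\partial M$ only at $y$. No timelike curve joins $x$ to $\{t_+\}\times\partial\Omega$. Hence $\gamma$ is a null geodesic normal to this submanifold \cite[Chapter 10]{ON}, and so it is transversal to $\partial M$.

Near $y$, solve $Q(d\phi)=0$ with $\phi=t$ on $\partial M$ and with $\gamma$ as a characteristic. Then $\phi$ increases strictly along future timelike curves. Let $y'$ lie on $\gamma$ slightly beyond $y$. A timelike curve from $x$ to $y'$ would cross $\partial M$ at a point $y''$ with $t_+\le t(y'')\le t(y')$, and would stay near $y$ from then on. This gives $t_+\le\phi(y'')<\phi(y')=t_+$, which is absurd. So $y$ precedes the cut point. The argument for $\cG_x^-$ is the same.
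\end{proof}

\subsection{Gaussian beams}
Let $\xi\in\cG_x^-$, and let $\gamma$ be its geodesic, from the entry point $y\in\Sigma$ to slightly beyond $x$. We recall the standard construction \cite{Ra,FO}. There is a complex phase $\phi$ near $\gamma$, independent of $b$ and $h$, with the following properties: $\phi=0$ and $d\phi$ is real on $\gamma$, $d\phi(x)=\xi$, $\Im\phi\ge c\dist(\cdot,\gamma)^2$, and $Q(d\phi)$ vanishes to infinite order on $\gamma$. Locally, its jets can be chosen to depend continuously on $\xi$. For $s>0$ we use the phases $s\phi$ and $-s\bar\phi$ for the covectors $s\xi$ and $-s\xi$.

We solve, to infinite order on $\gamma$,
\begin{equation}\label{transport}
\mathcal Ta_0=0,\qquad i\mathcal Ta_{k+1}+Pa_k=0,\qquad \mathcal T=2\la d\phi,d\,\cdot\ra+\square_g\phi+\la b,d\phi\ra,
\end{equation}
with $a_0=1$ and $a_k=0$, $k\ge1$, on $\Sigma$ near $y$. Let $a\sim\sum\tau^{-k}a_k$ be cut off to a thin tube around $\gamma$. Then $P(e^{i\tau\phi}a)=O(\tau^{-\infty})$ away from the final endpoint of $\gamma$, and the trace of this beam on $\Sigma$ can be taken independent of $b$ and $h$. For $\xi\in\cG_x^+$ we do the same for the transpose $P^t$, starting from the exit point.

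Put $B=b^{(2)}-b^{(1)}$. For $\xi\in\cG_x^\pm$, define
\[
\mu_\pm(x,\xi)=\exp\Big(\tfrac12\int B\Big),
\]
the integral being over the future-oriented geodesic segment between $x$ and $\Sigma$.

\begin{lm}\label{ratio}
We have $a_0^{(1)}(x)=\mu_\pm(x,\xi)a_0^{(2)}(x)$. If $\mu_\pm$ equals a function $\varrho_\pm$ of the base point for all null covectors near $(x,\xi)$, then $a_0^{(1)}=\varrho_\pm a_0^{(2)}$ to infinite order at the points of $\gamma$ near $x$.
\end{lm}
\begin{proof}
The ratio $\mu=a_0^{(1)}/a_0^{(2)}$ solves $2\la d\phi,d\mu\ra=\mp\la B,d\phi\ra\mu$, with $\mu=1$ on $\Sigma$. The formula for $\mu_\pm$ also makes sense for non-null covectors near the lift of $\gamma$. Substituting $d\phi$ for the covector in its Taylor series gives a formal solution of the same problem, which therefore is the Taylor series of $\mu$ along $\gamma$. Under the hypothesis, $\mu_\pm-\varrho_\pm$ is a smooth multiple of $Q$ near $(x,\xi)$, and $Q(d\phi)$ vanishes to infinite order.
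\end{proof}

\section{The higher order linearization}\label{s4}
For $f=\sum_{j=1}^m\varepsilon_jf_j$, the solution of \eqref{problem} has an asymptotic expansion in $\varepsilon$. Let $U_I$ be the coefficient of $\prod_{j\in I}\varepsilon_j$, for $I\subset[m]=\{1,\dots,m\}$. Then $PU_{\{j\}}=0$ with Dirichlet data $f_j$. For $|I|\ge2$, the function $U_I$ has zero Dirichlet data and
\begin{equation}\label{UI}
PU_I=N_I:=\sum_{\pi}|\pi|!\,\beta_{|\pi|}\,\partial_t^2\prod_{J\in\pi}U_J ,
\end{equation}
where $\pi$ runs over the partitions of $I$ into $|\pi|\ge2$ blocks. Let $P^tv=0$, with $v|_\Sigma=f_0$ and $v=0$ near $t=T$. Green's formula gives
\begin{equation}\label{green}
\int vN_{[m]}\,dV_g=\int_\Sigma f_0\,\partial_\nu U_{[m]}\,dS_g .
\end{equation}
Hence the DN map determines the left-hand side. By multilinearity, the $f_j$ may be complex.

\subsection{Admissible covectors}
Three distinct null directions span a three-dimensional Lorentzian subspace $\cV$, which we call a \emph{plane}. The null directions in $\cV$ form a circle, and any three of them are linearly independent.

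\begin{df}
Let $m\ge3$. Null covectors $\xi_0\in\cG_x^+$ and $\xi_1,\dots,\xi_m\in\cG_x^-$ are \emph{admissible} if they have distinct directions in a common plane, $\sum_{j=0}^m\xi_j=0$, and $\xi_I=\sum_{j\in I}\xi_j$ is non-null for all $I\subset[m]$ with $2\le|I|\le m-1$.
\end{df}

Distinct directions in a plane, one in $\cG_x^+$ and $m$ in $\cG_x^-$, always carry admissible covectors. Indeed, on the space of linear relations among the directions, each excluded condition is the vanishing of a polynomial. This polynomial is nonzero, as one sees from a relation among four directions, two indexed by $I$ and two by its complement in $\{0,\dots,m\}$.

Write $E_I=E(\xi_I)$ and $Q_I=Q(\xi_I)$. With the $\beta_k$ evaluated at $x$, define recursively
\[
W_{\{j\}}=1,\qquad \cM_I=\sum_\pi|\pi|!\,\beta_{|\pi|}\prod_{J\in\pi}W_J,\qquad W_I=\frac{E_I^2}{Q_I}\cM_I\quad(2\le|I|<m).
\]
Put $\cM_m[\beta]=\cM_{[m]}$. This is a sum over rooted trees with leaves $1,\dots,m$. It equals $m!\beta_m$ plus a polynomial in $\beta_2,\dots,\beta_{m-1}$.

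\begin{pp}\label{leading}
If the DN maps agree, then for all admissible covectors
\begin{equation}\label{id1}
\cM_m[\beta^{(1)}]\,\mu_+(x,\xi_0)\prod_{j=1}^m\mu_-(x,\xi_j)=\cM_m[\beta^{(2)}].
\end{equation}
\end{pp}
\begin{proof}
Let $f_j$ be the trace of a beam $e^{i\tau\phi_j}a_j$ along the geodesic $\gamma_j$ of $\xi_j$, for $0\le j\le m$. Since there are no cut points, $\gamma_1,\dots,\gamma_m$ meet pairwise only at $x$. For the same reason, their final endpoints lie outside $J^-(y_0)$, where $y_0$ is the exit point of $\gamma_0$. They therefore lie outside $\cP=J^-(y_0')$ for some $y_0'\gg y_0$. We take $f_0$ supported in $\cP$, so that $v$ is supported in $\cP$.

By energy estimates and finite speed of propagation, $U_{\{j\}}$ equals its beam in $\cP$ modulo $O(\tau^{-\infty})$, with all derivatives. The same is true of $v$ near $x$.

For $|I|\ge2$, the phase $\phi_I=\sum_{j\in I}\phi_j$ satisfies $\Im\phi_I\ge c\dist(\cdot,x)^2$ near $x$. We claim that, for $2\le|I|<m$, we have $U_I=e^{i\tau\phi_I}A_I+O(\tau^{-\infty})$ in $\cP$, where $A_I$ is a classical symbol of order zero supported near $x$. By induction, $N_I$ has this form with a symbol of order two. Since $Q(d\phi_I)\ne0$ near $x$, equation \eqref{UI} is solved to all orders by repeated division by $-\tau^2Q(d\phi_I)$. The energy estimate then proves the claim. The leading term of $A_I$ at $x$ is $W_I\prod_{j\in I}a_{j,0}(x)$.

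The total phase $\sum_{j=0}^m\phi_j$ vanishes and is critical at $x$, and its Hessian has positive definite imaginary part. Stationary phase \cite[Theorem 7.7.5]{Ho} gives
\begin{equation}\label{sp}
\int vN_{[m]}\,dV_g=C\tau^{2-\frac{n+1}2}\Big(\cM_m[\beta]\prod_{j=0}^ma_{j,0}(x)+O(\tau^{-1})\Big),
\end{equation}
where $C\ne0$ depends only on $g$ and the phases. Now use \eqref{green} and Lemma \ref{ratio}.
\end{proof}

\subsection{The first nonzero interaction}\label{first}
Suppose that $\beta_k(x)=0$ for $k<l$, where $l\ge2$, and put $m_0=\max(l,3)$. If $l\ge3$, then
\begin{equation}\label{Ml}
\cM_l=l!\beta_l,\qquad \cM_{2l-1}=(2l-1)!\beta_{2l-1}+(l!\beta_l)^2\sum_{|I|=l}\frac{E_I^2}{Q_I}.
\end{equation}
For $m=3$, the relation $Q(\xi_0)=0$ says that the three covectors $\xi_I$ with $|I|=2$ form an orthogonal basis of the plane $\cV$. Hence
\begin{equation}\label{M3}
\cM_3=6\beta_3+4\beta_2^2S(\cV),\qquad S(\cV)=\sum_{|I|=2}\frac{E_I^2}{Q_I}=Q(\operatorname{pr}_{\cV}\partial_t^\flat),
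\end{equation}
where $\operatorname{pr}_{\cV}$ is the orthogonal projection. Since $n\ge3$, the function $S$ is real analytic and nonconstant on the connected manifold of planes. Thus $\cM_{m_0}$ depends only on $\cV$. If $\beta_l(x)\ne0$, it is nonzero on an open dense set of planes.

We shall also use \emph{soft families}. Let $\xi_0,\dots,\xi_m$ be admissible. Let $\zeta_1,\dots,\zeta_k\in\cV\cap\cG_x^-$ be future pointing, with new and distinct directions. Put $\zeta=\sum\zeta_i$, and choose $c_j$ with $\sum_{j=0}^m c_j\xi_j=-\zeta$. Then
\begin{equation}\label{soft}
(1+c_0\sigma)\xi_0,\ \dots,\ (1+c_m\sigma)\xi_m,\ \sigma\zeta_1,\ \dots,\ \sigma\zeta_k
\end{equation}
is admissible for small $\sigma>0$. Indeed, a sum of two or more of the $\zeta_i$ is timelike, and no nonempty sum of them is orthogonal to any $\xi_j$.

Take $m=m_0$ and $k=l-1$. The nonzero trees that become singular as $\sigma\to0$ are of two kinds. Either there is a node $I$ consisting of one $j\in[m]$ and all the new indices, so that $Q_I=2\sigma\la\xi_j,\zeta\ra+O(\sigma^2)$. Or there is the node $I=[m]$, for which $Q_I=2\sigma\la\xi_0,\zeta\ra+O(\sigma^2)$. No tree contains two such nodes. Therefore
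\begin{equation}\label{softlimit}
\lim_{\sigma\to0}\sigma\cM_{m_0+l-1}=\frac{l!}2\,\beta_l\,\cM_{m_0}\sum_{j=0}^{m_0}\frac{E(\xi_j)^2}{\la\xi_j,\zeta\ra}.
\end{equation}
If all the $\zeta_i$ are close to a fixed multiple of $\xi_1$, the term $j=1$ dominates, and the sum is nonzero.

\section{The recovery of the one-form and the nonlinearity}\label{s5}
Let $x\in\cN^{(1)}\cup\cN^{(2)}$, and let $l$ be the least index such that $\beta_l^{(1)}(x)$ or $\beta_l^{(2)}(x)$ is nonzero. Let $\cV$ be a plane that meets both $\cG_x^\pm$, and on which one of the two quantities $\cM_{m_0}[\beta^{(k)}]$ is nonzero. By \eqref{id1}, both are nonzero. Hence $\cN^{(1)}=\cN^{(2)}$.

Changing one direction at a time in \eqref{id1} shows that $\mu_\pm(x,\cdot)$ is constant on $\cV\cap\cG_x^\pm$. After an arbitrarily small perturbation, any two directions in $\cG_x^\pm$ lie in such a plane. By continuity,
\[
\mu_\pm(x,\xi)=\varrho_\pm(x),\qquad x\in\cN,\quad \xi\in\cG_x^\pm .
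\]
The functions $\varrho_\pm$ are positive, and smooth by Lemma \ref{good}. Put $\varrho=\varrho_-$. Differentiating along the geodesic of $\xi\in\cG_x^-$ gives $\la2\varrho^{-1}d\varrho-B,\xi\ra=0$. These covectors span $T_x^*M$, so the first identity in \eqref{gauge} holds.

Let $\tilde\beta_m$ be as in \eqref{Fgauge}, and let $c=\varrho_+(x)\varrho_-(x)$. Counting vertices in each tree gives $\cM_m[\tilde\beta]=\varrho^{m-1}\cM_m[\beta^{(1)}]$. So \eqref{id1} becomes
\begin{equation}\label{id1b}
c\,\cM_m[\tilde\beta]=\cM_m[\beta^{(2)}],\qquad m\ge3 .
\end{equation}
Apply this to a soft family in $\cV$, use \eqref{softlimit}, and divide by \eqref{id1b} with $m=m_0$. We get $\tilde\beta_l=\beta^{(2)}_l$ at $x$, and this value is nonzero.

If $l\ge3$, then \eqref{id1b} with $m=l$ gives $c=1$. If $l=2$, we get $c=1$ by varying $\cV$ in \eqref{M3}. Induction on $m$ in \eqref{id1b} now gives $\tilde\beta_m=\beta^{(2)}_m$ for all $m$. This is the third identity in \eqref{gauge}. We have also shown that $\varrho_+=\varrho^{-1}$.

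\section{The recovery of the potential}\label{s6}
Write $\beta_m=\tilde\beta_m=\beta_m^{(2)}$ in $\cN$. The operator $\varrho^{-1}P^{(1)}\varrho-P^{(2)}$ is multiplication by a function $H$. We have to show that $H=0$ and $w=0$ in $\cN$.

Near $x\in\cN$, replace $U_I^{(1)}$ by $\varrho^{-1}U_I^{(1)}$ and $v^{(1)}$ by $\varrho v^{(1)}$, and denote the resulting amplitudes by a tilde. By Lemma \ref{ratio}, $\tilde a_{j,0}=a^{(2)}_{j,0}$ to infinite order on $\gamma_j$ near $x$. Define $\delta_j$ on this part of $\gamma_j$ by
\[
\tilde a_{j,1}-a^{(2)}_{j,1}=i\delta_ja^{(2)}_{j,0}.
\]
The function $\delta_j$ depends only on the $j$th phase, and depends continuously on its jets. If the phase $\phi$ gives $\delta$, then $s\phi$ gives $\delta/s$ and $-s\bar\phi$ gives $-\bar\delta/s$. By \eqref{transport},
\begin{equation}\label{delta}
2\la d\phi_j,d\delta_j\ra=H\quad\text{on $\gamma_j$ near $x$}.
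\end{equation}

Let $\cM_m'$ be obtained from $\cM_m$ by multiplying each tree by $\sum k_I/E_I$. The sum is over the nodes $I$ of the tree with $|I|\ge2$, including the root, and $k_I$ is the number of children of $I$. Each $E_I$ other than that of the root cancels against the factor $E_I^2$ in the tree.

\begin{lm}
For admissible covectors at $x\in\cN$,
\begin{equation}\label{id2}
\cM_m\sum_{j=0}^m\delta_j(x)=2w(x)\,\cM_m' .
\end{equation}
\end{lm}
\begin{proof}
We subtract the two integrals in \eqref{sp}. Their leading symbols agree to infinite order at $x$. Hence the next term of the difference is the value at $x$ of the difference of the next symbols. The function $H$ affects the divisions in \eqref{UI} only at relative order $\tau^{-2}$. At relative order $\tau^{-1}$, the $j$th beam contributes the factor $1+i\delta_j/\tau$. By \eqref{Fgauge}, the node $I$ contributes
\[
(i\tau E_I+k_Iw)^2=-\tau^2E_I^2+2i\tau k_IwE_I+O(1)
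\]
in place of $-\tau^2E_I^2$. So the difference is a nonzero multiple of $\cM_m\sum\delta_j-2w\cM_m'$, to leading order. It vanishes by \eqref{green}.
\end{proof}

Fix an incoming beam with covector $\zeta\in\cG_x^-$, and let $\delta$ be its value at $x$. We claim that $\delta=0$. Let $l$ be as in Section \ref{s5}.

\emph{The case $l\le3$.} Choose $e\in\cG_x^+$ with $\la\zeta,e\ra=-\frac12$ and $\partial_t^\flat\notin\operatorname{span}(\zeta,e)$. Let $\nu$ be a unit covector orthogonal to $\zeta$ and $e$. For small $\theta>0$, the covectors
\[
\xi_0=-2\theta^2e,\qquad\xi_1=\zeta+\theta\nu+\theta^2e,\qquad \xi_2=\zeta-\theta\nu+\theta^2e,\qquad \xi_3=-2\zeta
\]
are admissible, with $Q_{\{1,2\}}=-4\theta^2$ and $Q_{\{1,3\}}=Q_{\{2,3\}}=2\theta^2$. We compute
\[
S=E(\nu)^2-4E(\zeta)E(e),\qquad
\cM_3'=\frac{18\beta_3+8\beta_2^2S}{2\theta^2E(e)}+8\beta_2^2\Big(\frac{E(e)}2-\frac{3E(\zeta)}{2\theta^2}\Big).
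\]
Moreover $\delta_0$ is a constant times $\theta^{-2}$, $\delta_3=-\bar\delta/2$, and $\delta_1,\delta_2\to\delta$ as $\theta\to0$. The terms of order $\theta^{-2}$ in \eqref{id2} must cancel, and what remains tends to
\[
(6\beta_3+4\beta_2^2S)\big(2\delta-\tfrac12\bar\delta\big)=8w\beta_2^2E(e).
\]
If $l=3$, this gives $\delta=0$. If $l=2$, the first factor varies with $\nu$, while nothing else does. So in this case $\delta=0$ and $w(x)=0$.

\emph{The case $l\ge4$.} For $m=l$, identity \eqref{id2} reads
\begin{equation}\label{id2l}
\sum_{j=0}^l\delta_j=\frac{2lw}{E_{[l]}} .
\end{equation}
Apply this to a soft family obtained by adding $\sigma\zeta$ to $l$ admissible covectors. (If $\zeta$ is past pointing, use the conjugate beam.) All terms other than $\delta/\sigma$ stay bounded as $\sigma\to0$. Hence $\delta=0$.

The claim holds at every point of $\cN$ near $x$ on the geodesic of the chosen beam. By \eqref{delta}, $H(x)=0$.

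It remains to prove that $w(x)=0$ when $l\ge3$. Identity \eqref{id2l} also holds for $l=3$. Since $\delta_j=0$ for $j\ge1$, it gives $\delta_0=-2lw/E(\xi_0)$ for every outgoing beam. Insert this in \eqref{id2} with $m=2l-1$. By \eqref{Ml},
\[
w\Big(\frac{(l-1)(2l-1)!\,\beta_{2l-1}}{E_{[m]}}+l\,(l!\beta_l)^2\sum_{|I|=l}\frac{E_I}{Q_I}\Big)=0 .
\]
Along the soft family used in \eqref{softlimit},
\[
2\sigma\sum_{|I|=l}\frac{E_I}{Q_I}\longrightarrow\sum_{j=1}^l\frac{E(\xi_j)}{\la\xi_j,\zeta\ra}-\frac{E(\xi_0)}{\la\xi_0,\zeta\ra}.
\]
This limit is nonzero if the $\zeta_i$ are close to a fixed multiple of $\xi_1$. Hence $w(x)=0$.

Finally, suppose that $\cN$ is dense in $\W$. By continuity and Lemma \ref{good}, $\mu_-(x,\xi)$ is independent of $\xi$ for every $x\in\W$, and it defines a smooth extension of $\varrho$. Using short transversal geodesics, we see that this extension is smooth up to $\Sigma$ and equals $1$ there. The identities extend by continuity. This proves Theorem \ref{thm2}. \qed

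\section{Nonuniqueness in a half-space}\label{s7}
The notation of this section is independent of the previous ones. Let $d=n-1\ge1$ and $\mathbb T^d=(\R/2\pi\mathbb Z)^d$. We use a normal variable $r\in\R$ and tangential variables $z=(t,y)\in Y=\R\times\mathbb T^d$. The dual variables are $\xi$ and $(\omega,k)$. Let $L=\partial_t^2-\partial_r^2-\Delta_y$.

\begin{pp}\label{half}
Given $r_*>0$, there are real $q^{(1)},q^{(2)}\in C_c^\infty(\R\times Y)$ which vanish for $r\le0$ and have the following properties.
\begin{enumerate}
\item They differ at a point with $t=\frac12$, $y=0$ and $0<r<r_*$.
\item For every $\phi\in C_c^\infty(\{t>0,\,r<0\})$, the retarded solutions of $(L+q^{(1)})u=\phi$ and $(L+q^{(2)})u=\phi$ coincide in $\{t<1,\,r<0\}$.
\end{enumerate}
\end{pp}

The idea is as follows. A potential oscillating with a null frequency turns a slowly varying wave into a fast wave that travels parallel to $\{r=0\}$. Two gratings with spatial frequencies steer this wave, and a last null oscillation turns it back into a slow wave. In this way a local potential acts as a nonlocal operator. We use it to cancel the difference between two reflection operators.

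\subsection{Reflection operators}
We conjugate by $e^t$. Then $e^{-t}Le^t=-\partial_r^2+\kappa^2$, where $\kappa$ is the multiplier $((1+i\omega)^2+|k|^2)^{1/2}$. It satisfies
\begin{equation}\label{kappa}
\Re\kappa\ge1,\qquad \Re\kappa\,\Im\kappa=\omega,\qquad \omega^2+(\Re\kappa)^2=1+|k|^2+(\Im\kappa)^2 .
\end{equation}
The conjugated retarded inverse $G$ is the multiplier $(\xi^2+\kappa^2)^{-1}$, and $\|G\|\le1$ on $L^2$. Its kernel in $r$ is $(2\kappa)^{-1}e^{-\kappa|r-r'|}$.

An operator on $L^2(Y)$ is \emph{causal} if its kernel is supported in $\{t-t'\ge|y-y'|\}$, where $|y-y'|$ is the distance on the torus. By finite speed of propagation, $\kappa^{-1}$ is causal, and the kernel of $e^{-s\kappa}$ is supported in $\{t-t'\ge(s^2+|y-y'|^2)^{1/2}\}$. Let $1_I$ be multiplication by the indicator of $\{0\le t\le1\}$. The map $A\mapsto1_IA1_I$ is multiplicative on causal operators.

Define operators of norm at most one by
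\[
E_af=1_{r>a}e^{-\kappa(r-a)}f,\qquad E_a'\phi=\int_a^\infty e^{-\kappa(r-a)}\phi(r)\,dr .
\]
If $\|q\|_\infty\le\frac1{10}$ and $q=0$ for $r<a$, set
\[
\sT_q=q(1+Gq)^{-1},\qquad R_q(a)=-E_a'\sT_qE_a .
\]
The operator $R_q(a)$ is causal, and $R_q(a-s)=e^{-s\kappa}R_q(a)e^{-s\kappa}$ for $s\ge0$. The conjugated retarded inverse of $L+q$ is $G-G\sT_qG$. For $r,r'<a$, the kernel of $-G\sT_qG$ is
\begin{equation}\label{kernel}
(2\kappa)^{-1}e^{-\kappa(a-r)}R_q(a)e^{-\kappa(a-r')}(2\kappa)^{-1}.
\end{equation}
Let $\Pi_\mu$ be the projection onto the frequencies $|\omega|,|k|\le\mu$, and put
\[
\tail_\mu A=\|A(1-\Pi_\mu)\|+\|(1-\Pi_\mu)A\| .
\]

For large integers $j$, let
\[
\lambda_j=e^{j^3},\qquad\epsilon_j=e^{-j^4},\qquad a_j=3\sum_{i\ge j}i^{-2}.
\]
We say that real $q^{(1)},q^{(2)}\in C_c^\infty(\{r>a_j\})$, bounded by $\frac1{10}$, satisfy $(H_j)$ if the operators $R^{(i)}=R_{q^{(i)}}(a_j)$ obey
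\[
\|1_I(R^{(1)}-R^{(2)})1_I\|\le\epsilon_j,\qquad
\tail_\mu R^{(i)}\le e^{-(1+1/j)\log^2\mu}\quad\text{for all }\mu\ge\lambda_j .
\]
In the passage from $j$ to $j+1$ we abbreviate
\[
\lambda=\lambda_j,\quad\epsilon=\epsilon_j,\quad a=a_j,\quad\eta=j^{-2},\quad a'=a_{j+1}=a-3\eta,\quad\Theta=\lambda e^{2j}.
\]
Constants are independent of $j$, and $j$ is always large. Note that $\epsilon$ is smaller than any power of $\lambda^{-1}$.

\subsection{Layers}
Fix a nonnegative Gevrey function $\varphi\in C_c^\infty(-1,1)$ with $\int\varphi=1$ and
\[
\Big|\int\varphi(s)e^{-ws}ds\Big|\le Ce^{|\Re w|-2|w|^{1/2}},\qquad w\in\mathbb C .
\]
A \emph{cutoff at scale $\delta$} is the convolution of $\delta^{-1}\varphi(\cdot/\delta)$ with the indicator of a finite union of intervals. For a function $A$ whose Fourier transform is a measure, let
\[
\|A\|_\Theta=\int e^{(|(\xi,\omega,k)|/\Theta)^{1/2}}\,d|\hat A| ,
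\]
normalized so that $\|A\|_\infty\le\|A\|_\Theta$. This norm is submultiplicative. Cutoffs of bounded sets at scale $\delta\ge1/\Theta$ have norm $O(1/\delta)$.

\begin{df}
A \emph{layer} is a real function $\sfp=\sfp_N+\sfp_S\in C_c^\infty(\{a-2\eta<r<a-\eta\})$ such that $\dist(\supp\sfp_N,\supp\sfp_S)\ge1/\Theta$, and such that $\sfp_N$ and $\sfp_S$ are finite sums of terms $A_\gamma e^{i\gamma\cdot z}$ with $\sum\|A_\gamma\|_\Theta\le\frac1{10}$ in total. The \emph{carriers} $\gamma\in\mathbb Z^{1+d}$ are multiples of $(1,-e_1)$ for $\sfp_N$ (type N), and have the form $(0,k)$ for $\sfp_S$ (type S).
\end{df}

Let $\sfp$ be a layer, and let $q,q'$ be supported in $\{r>a\}$ and bounded by $\frac1{10}$. We use the resolvent identity
\begin{equation}\label{resolvent}
\sT_{q_1}-\sT_{q_2}=(1+q_1G)^{-1}(q_1-q_2)(1+Gq_2)^{-1}.
\end{equation}
It shows that $\sT_{\sfp+q}-\sT_{\sfp+q'}$ equals
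\[
\big(1-(1+(\sfp+q)G)^{-1}\sfp G\big)\,(\sT_q-\sT_{q'})\,\big(1-G\sfp(1+G(\sfp+q'))^{-1}\big).
\]
Put $\sF\phi=\int_{-\infty}^ae^{-\kappa(a-r)}\phi(r)\,dr$. The formula for the kernel of $G$ now gives
\begin{equation}\label{compose}
\begin{gathered}
R_{\sfp+q}(a')-R_{\sfp+q'}(a')=\mathcal B_q\,\big(R_q(a)-R_{q'}(a)\big)\,\mathcal A_{q'},\\
\mathcal A_{q'}=e^{-3\eta\kappa}-(2\kappa)^{-1}\sF\,\sfp\,(1+G(\sfp+q'))^{-1}E_{a'},
\end{gathered}
\end{equation}
with a symmetric formula for $\mathcal B_q$. Both $\mathcal A_{q'}$ and $\mathcal B_q$ are causal and equal $e^{-3\eta\kappa}+O(\|\sfp\|_\infty)$.

Let $\cC=\{|\omega|=|(\xi,k)|\}$ be the characteristic cone.

\begin{lm}\label{offshell}
There is a multiplier $\tilde G$, bounded by $1$, such that $A_2GA_1=A_2\tilde GA_1$ whenever $A_1,A_2$ are bounded functions whose supports are at distance at least $1/\Theta$. At distance at least $\rho\ge\Theta$ from $\cC$, we have $|\tilde G|\le Ce^{-c(\rho/\Theta)^{1/2}}$.
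\end{lm}
\begin{proof}
Let $\chi(t)=\int_{-\infty}^t8\Theta\varphi(8\Theta s-3)\,ds$. The kernel of $G$ is supported in the forward cone, so multiplying it by $\chi(t)$ does not change $A_2GA_1$. With $\varsigma=|(\xi,k)|$, the new multiplier is
\[
\tilde G=\int_0^\infty\chi(t)e^{-(1+i\omega)t}\frac{\sin\varsigma t}{\varsigma}\,dt=\frac{\Phi(1+i\omega-i\varsigma)-\Phi(1+i\omega+i\varsigma)}{2i\varsigma},
\]
where $\Phi(w)=w^{-1}\int\chi'(t)e^{-wt}dt$. The first expression is bounded by $1$. For $\Re w\ge\frac12$ we have $|\Phi(w)|\le Ce^{-c(|w|/\Theta)^{1/2}}$. This gives the second bound, using Cauchy's estimate when $\varsigma\le1$.
\end{proof}

The next lemma says that a layer does not reflect high frequencies, however large its carriers are.

\begin{lm}\label{taillemma}
For a layer $\sfp$, for $q$ as above, and for all $\mu\ge\lambda_{j+1}$,
\[
\tail_\mu R_{\sfp+q}(a')\le C\tail_{\mu/2}R_q(a)+e^{-\log^3\mu}.
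\]
\end{lm}
\begin{proof}
Put $\sL=\log\mu$ and $\rho=\mu\sL^{-50}$. Then $\eta\ge1/\sL$ and $\rho/\Theta\ge\sL^{50}$. We call an operator small if its norm is $O(e^{-c\sL^4})$. Transposition, combined with $z\mapsto-z$, preserves the class of layers and the form of $R_q$. So it is enough to estimate $R_{\sfp+q}(a')(1-\Pi_\mu)$. By \eqref{compose} with $q'=0$, it suffices to show that
\begin{equation}\label{twosmall}
E'_{a'}\sT_\sfp E_{a'}(1-\Pi_\mu)\qquad\text{and}\qquad\Pi_{\mu/2}\,\sF\,\sT_\sfp E_{a'}(1-\Pi_\mu)\qquad\text{are small.}
\end{equation}

Let $\chi_1(r)$ be a cutoff at scale $\eta/8$, supported in $(a',a)$ and equal to $1$ on $[a-2\eta,a-\eta]$. Then $\sT_\sfp=\chi_1\sT_\sfp\chi_1$, and
\[
\Big|\int\chi_1(r)e^{-w(r-a')}dr\Big|\le Ce^{-c(\eta|w|)^{1/2}},\qquad\Re w\ge0 .
\]
Let $\Gamma^\pm=\{|\kappa\pm i\xi|\le\sL^{10}\}$. Up to small errors, $\chi_1E_{a'}$ produces only frequencies in $\Gamma^+$, the operator $E'_{a'}\chi_1$ sees only $\Gamma^-$, and $\sF\chi_1$ sees only $\Gamma^+$. By \eqref{kappa}, both sets lie within $2\sL^{10}$ of $\cC$. On $\Gamma^\pm\cap\{|\omega|\ge\mu/2\}$ we also have $\mp\xi\sgn\omega\ge|\omega|/(2\sL^{10})$.

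Call a frequency \emph{incoming} if it lies within $\rho$ of $\cC$ and
\[
|\omega|>\mu/2,\qquad-\xi\sgn\omega\ge|\omega|/(4\sL^{10}).
\]
Incoming frequencies do not belong to $\Gamma^-$, and $\Pi_{\mu/2}$ annihilates them. The input frequencies in \eqref{twosmall} satisfy both inequalities with a margin: $|\omega|\ge\mu-2\sL^{10}$, and $4$ can be replaced by $2$.

Expand $\sT_\sfp=\sum_m(-1)^m\sfp(G\sfp)^m$, and discard the small terms with $m\ge\sL^4$. Substitute $\sfp=\sfp_N+\sfp_S$, and group the factors of each product into maximal blocks of one type. By Lemma \ref{offshell}, we may restrict the frequency between two blocks to the $\rho$-neighborhood of $\cC$. After that, we truncate each $A_\gamma$ to frequencies of size at most $\rho$. Each such change costs $O(e^{-c\sL^{25}})$, so the total error is small.

A block of type S now changes $(\omega,\xi)$ by $O(\sL^4\rho)$. A block of type N changes $(\nu,\xi,k')$ by $O(\sL^4\rho)$, where $\nu=\omega+k_1$ and $k'=(k_2,\dots,k_d)$. Suppose that a block takes an incoming frequency to a frequency within $\rho$ of $\cC$. We claim that $\omega$ and $\xi$ change by factors $1+O(\sL^{-26})$. For type S this is clear. For type N, move both frequencies by $O(\rho)$ onto $\cC$. There we have
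\[
2\omega=\nu+\frac{\xi^2+|k'|^2}{\nu},\qquad|\nu|\ge\frac{\xi^2}{2|\omega|},
\]
and the two terms in the first formula have the same sign. At the initial frequency, $|\nu|$ and $|\xi|$ are at least $c\mu\sL^{-20}$. So $\nu$, $\xi$ and $\xi^2+|k'|^2$ change by factors $1+O(\sL^{-26})$, and hence so does $\omega$.

There are at most $\sL^4+1$ blocks. By induction, every output frequency within $\rho$ of $\cC$ is incoming. This proves \eqref{twosmall}.
\end{proof}

For $\mu\ge\lambda_{j+1}$ we have $\log\mu\ge j^3$, and so $\log^2\mu/(j(j+1))$ is much larger than $\log\mu$. Lemma \ref{taillemma} thus shows that adding \emph{any} layer turns the tail bound in $(H_j)$ into the tail bound in $(H_{j+1})$.

\subsection{The inductive step}
\begin{pp}\label{step}
Suppose that $q^{(1)},q^{(2)}$ satisfy $(H_j)$, with $j$ large. There are layers $\sfp$ and $\sfp+\sfm$, supported in $\{0\le t\le1\}$, such that $q^{(1)}+\sfp+\sfm$ and $q^{(2)}+\sfp$ satisfy $(H_{j+1})$, and
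\[
\|\sfp\|_{C^s}+\|\sfm\|_{C^s}\le C_s\,\epsilon^{1/9}\lambda^{C(s+1)},\qquad s=0,1,2,\dots
\]
\end{pp}

\begin{proof}
\emph{Step 1: the operator to be imitated.} Put $q=q^{(1)}$, $r_0=a-\frac32\eta$ and $\sE=e^{-3\eta\kappa/2}$. Define
\begin{gather*}
D_{\rm in}=1+(2\kappa)^{-1}R_q(r_0),\qquad D_{\rm out}=1+R_q(r_0)(2\kappa)^{-1},\\
V=D_{\rm out}^{-1}\,\sE(R^{(1)}-R^{(2)})\sE\,D_{\rm in}^{-1}.
\end{gather*}
The inverses are given by Neumann series and are causal. The operator $V$ has a real kernel, supported in $\{t-t'\ge(9\eta^2+|y-y'|^2)^{1/2}\}$. Moreover
\[
\|1_IV1_I\|\le2\epsilon,\qquad\tail_\mu V\le Ce^{-\log^2\mu}\quad(\mu\ge\lambda).
\]
Let $\delta=\eta^2/20$. Take $O(1/\delta)$ cutoffs $\psi_i(t)$ at scale $\delta$, supported in intervals $|t-t_i|\le2\delta$, whose sum $\psi$ equals $1$ on $[\eta,1-\eta]$ and is supported in $[\eta/4,1-\eta/4]$. We shall construct $\sfp$ and $\sfm$ so that
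\begin{equation}\label{goal}
R_{\sfp+\sfm+q}(a')-R_{\sfp+q}(a')=-\sE D_{\rm out}\,\psi V\psi\,D_{\rm in}\sE+O(\epsilon\lambda^{-6}).
\end{equation}

This suffices. The operator $\sE$ delays by more than $\eta$, so the factors $\psi$ can be dropped after multiplying by $1_I$ on both sides. The main term then becomes $-1_I\sE^2(R^{(1)}-R^{(2)})\sE^2 1_I$. By \eqref{compose},
\[
1_I\big(R_{\sfp+q^{(1)}}(a')-R_{\sfp+q^{(2)}}(a')\big)1_I=1_I\sE^2(R^{(1)}-R^{(2)})\sE^21_I+O(\epsilon\|\sfp\|_\infty).
\]
The sum of the two is $O(\epsilon\lambda^{-6})$, which is less than $\epsilon_{j+1}$.

\emph{Step 2: decomposition of the kernel.} Let $\alpha=(i,i')$ run over the $O(j^8)$ pairs with $V_\alpha=\psi_iV\psi_{i'}\ne0$. On the support of the kernel $V_\alpha(z,z')$, the difference $z-z'$ has a unique representative $w=(w_0,w')\in\R^{1+d}$ with $|w'|\le w_0\le1$. It satisfies $w_0-|w'|\ge4\eta^2$.

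For $c\in\R^{d-1}$, let $\vartheta_c=(|c|^2-1,2c)/(1+|c|^2)$, a unit vector different from $e_1$. (For $d=1$ there is no parameter $c$, and $\vartheta_c=-1$.) There is a unique decomposition
\begin{equation}\label{coords}
w=s(1,e_1)+\sigma(1,\vartheta_c),\qquad dw=\frac{2(w_0-w_1)^{d-1}}{1+|c|^2}\,ds\,d\sigma\,dc .
\end{equation}
Indeed,
\[
c=\frac{(w_2,\dots,w_d)}{w_0-w_1},\qquad \sigma=\frac{(1+|c|^2)(w_0-w_1)}2,\qquad s=\frac{w_0^2-|w'|^2}{2(w_0-w_1)}.
\]
Consequently $s,\sigma\ge40\delta$ and $|c|\le\eta^{-2}$ on the support. In particular $t_i-t_{i'}\ge76\delta$.

Put $\cK_\alpha(z,z')=e^{w_0}(w_0-w_1)^{d-1}V_\alpha(z,z')$, and regard $V_\alpha$ and $\cK_\alpha$ as distributions on $\mathbb T^{1+d}\times\mathbb T^{1+d}$. Their Fourier coefficients are $O(\epsilon)$. At frequencies of size $\mu\ge j\lambda$, they are at most $e^{-\frac13\log^2\mu}$. For $V_\alpha$ this follows from the tail bound for $V$ and the decay of $\hat\psi_i$. It passes to $\cK_\alpha$ because the extra factor agrees on the support with a fixed periodic Gevrey function. Hence $\|\cK_\alpha\|_{C^1}\le\epsilon\lambda^C$, and
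\begin{equation}\label{products}
\cK_\alpha(z,z')=\epsilon\sum_\nu A^{\rm out}_{\alpha\nu}(z)A^{\rm in}_{\alpha\nu}(z')+O(\epsilon^2)
\end{equation}
uniformly, with at most $\lambda^C$ terms. Here $A^{\rm in}_{\alpha\nu}$ and $A^{\rm out}_{\alpha\nu}$ are real trigonometric monomials with bounded coefficients and frequency at most $j\lambda$, multiplied by cutoffs at scale $\delta$. These cutoffs are supported in $|t-t_{i'}|\le5\delta$ and in $|t-t_i|\le5\delta$ respectively.

Let $B_{1\alpha}(t)=\delta^{-1}\varphi((t-t_{i'}-10\delta)/\delta)$. Let $B_{2\alpha}(t)$ be a cutoff at scale $\delta$, equal to $1$ on $[t_{i'}+20\delta,t_i-20\delta]$ and supported in $[t_{i'}+15\delta,t_i-15\delta]$. Then $A^{\rm in}_{\alpha\nu},B_{1\alpha},B_{2\alpha},A^{\rm out}_{\alpha\nu}$ occur in this order in time, with gaps of at least $4\delta$.

Different $\alpha$ are placed at different depths. Put $J=j^3$ and $\ell=e^{-j}/\lambda$. Choose intervals $I_\alpha\subset[\ell,\ell+\ell/(2J)]$ whose lengths are $\ell j^{-20}$ and whose mutual distances are at least $\ell j^{-20}$. Let $\varphi_\alpha$ be $\varphi$ rescaled to $I_\alpha$, with integral one, and set
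\[
\chi_\alpha(r)=\sum_{h=1}^J(-1)^{h-1}\binom Jh\frac1h\,\varphi_\alpha\Big(\frac{r-r_0}h\Big).
\]
The formula for $J$th finite differences gives
\begin{equation}\label{extrap}
\Big|\int\chi_\alpha\Psi\,dr-\Psi(r_0)\Big|\le(2\ell)^J\sup_{[r_0,r_0+2J\ell]}|\Psi^{(J)}| .
\end{equation}
Let $\tilde\chi_\alpha$ be cutoffs at scale $\ell j^{-21}$, equal to $1$ on $\supp\chi_\alpha$, whose supports are at mutual distance at least $1/\Theta$. All the amplitudes introduced in this step have $\|\cdot\|_\Theta\le\lambda^C$, since $2^J\le\lambda$.

\emph{Step 3: the layers.} Let $N=\lceil\lambda^{C_1}\rceil$ and $K_0=\lceil\lambda^{C_2}\rceil$. The constant $C_1$ is fixed in Step 5, and then $C_2$ is chosen as in Step 4. A \emph{channel} is a triple $(\alpha,\nu,c)$ with $c\in N^{-1}\mathbb Z^{d-1}$ and $|c|\le2\eta^{-2}$. There are at most $\lambda^C$ channels. We give them pairwise distinct frequencies $K$, each a positive integer multiple of $K_0N^2(1+|c|^2)$ with $K\le K_0\lambda^C$. Then $K(1,-e_1)$ and $K(1,-\vartheta_c)$ lie in $K_0\mathbb Z^{1+d}$.

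Put $\theta=t-y_1$, $\theta_c=t-\vartheta_c\cdot y$ and $\varpi_c=2N^{1-d}/(1+|c|^2)$. Summing over the channels, define
\begin{align*}
\sfp_N&=2\epsilon^{1/9}\sum\tilde\chi_\alpha\,(A^{\rm in}_{\alpha\nu}+A^{\rm out}_{\alpha\nu})\cos K\theta,\\
\sfp_S&=2\epsilon^{1/9}\sum\tilde\chi_\alpha\,B_{2\alpha}\cos K(\theta-\theta_c),\\
\sfm&=-\epsilon^{2/3}\sum\varpi_c\,\chi_\alpha\,B_{1\alpha}\Re\big((2iK)^3e^{iK(\theta_c-\theta)}\big).
\end{align*}
Both $\sfp=\sfp_N+\sfp_S$ and $\sfp+\sfm$ are layers, with $\sfm$ of type S, and they satisfy the stated bounds. The amplitudes of $\sfm$ are supported at distance at least $1/\Theta$ from those of $\sfp$.

By Lemma \ref{taillemma} and the tail bounds for $V$ and $R_q$, the operators in \eqref{goal} have tails $O(\epsilon^2)$ at $\mu=\lambda_{j+1}$. So it is enough to test \eqref{goal} on unit vectors $f,f'$ in the range of $\Pi_{\lambda_{j+1}}$, using the bilinear pairing on $L^2(Y)$. By \eqref{resolvent}, the left-hand side gives
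\begin{equation}\label{muv}
-\int\sfm\,u\,v+O(\|\sfm\|_\infty^2),\qquad u=(1+G(\sfp+q))^{-1}E_{a'}f .
\end{equation}
Here $v$ is defined from $f'$ in the same way, with $G$ and $\kappa$ transposed. The error is at most $\epsilon^{4/3}\lambda^C$.

In $\{a-2\eta<r<a-\eta\}$ we have $u=(1+G\sfp)^{-1}u_0$, where
\[
u_0=\chi_1(r)\big(e^{-\kappa(r-a')}f+e^{-\kappa(a-r)}(2\kappa)^{-1}R_q(a)\mathcal A_qf\big).
\]
Similarly $v=(1+G^t\sfp)^{-1}v_0$ there. By $(H_j)$, we may insert $\Pi_{\lambda_{j+1}}$ in front of $R_q(a)$, and likewise in $v_0$, with an error $O(\epsilon^2)$. We do so. Then $u_0$ and $v_0$ have tangential frequencies $O(\lambda^2)$, and
\begin{equation}\label{u0}
u_0(r_0)=D_{\rm in}\sE f+O(\epsilon^{1/9}\lambda^C),\qquad v_0(r_0)=(\sE D_{\rm out})^tf'+O(\epsilon^{1/9}\lambda^C).
\end{equation}

\emph{Step 4: the resonant terms.} Expand $u=\sum_h(-G\sfp)^hu_0$ and $v=\sum_{h'}(-G^t\sfp)^{h'}v_0$ in \eqref{muv}. The terms with $h+h'\ge4$ contribute at most $\epsilon^{10/9}$ times a fixed power of $\lambda$. Expand the other terms into carriers. In the rest of this step, $C$ is independent of $C_2$.

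All the amplitudes, as well as $u_0$ and $v_0$, have frequencies of size at most $\lambda^3$, up to errors $O(e^{-\lambda^{1/3}})$. We call such errors negligible. In a given term, let $\gamma$ and $\gamma'$ be the sums of the carriers coming from $u$ and from $v$, and let $\gamma''$ be the carrier from $\sfm$. All three lie in $K_0\mathbb Z^{1+d}$. The term is negligible unless $\gamma+\gamma'+\gamma''=0$.

A point of this lattice of size at most $K_0\lambda^C$ either lies on $\cC$ or is at distance at least $K_0\lambda^{-C}$ from it. By Lemma \ref{offshell}, the term is negligible unless $\gamma,\gamma'\in\cC$. Since $\gamma''$ is spacelike, $\gamma$ and $\gamma'$ must then be nonzero and not parallel. A single carrier on $\cC$ is of type N. A sum of two carriers of the same type that lies on $\cC$ is a multiple of $(1,-e_1)$. Hence $\{h,h'\}=\{1,2\}$.

We are left with the terms of
\[
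-\int v_0\,\big(\sfp\,G\,\sfp\,G\,\sfm\,G\,\sfp+\sfp\,G\,\sfm\,G\,\sfp\,G\,\sfp\big)\,u_0
\]
whose four carriers $\gamma_1,\dots,\gamma_4$, read from right to left, have sum zero and nonzero proper partial sums. The product of the four amplitudes is $O(\epsilon K_0^3\lambda^C)$.

Within distance $O(\lambda^3)$ of a partial sum off $\cC$, the multiplier $G$ is $O(K_0^{-2})$. Near a partial sum $K(1,-\vartheta)$ on $\cC$, it acts on the amplitude as
\[
(2iK)^{-1}X_\vartheta+O(\lambda^6K_0^{-2}),\qquad X_\vartheta A(r,z)=\int_0^\infty e^{-s}A(r,z-s(1,\vartheta))\,ds .
\]
This follows from the identity
\[
e^{-iK(t-\vartheta\cdot y)}(-\partial_r^2+\kappa^2)e^{iK(t-\vartheta\cdot y)}=2iK(1+\partial_t+\vartheta\cdot\nabla_y)-\partial_r^2+\kappa^2 .
\]
With a total error $O(\epsilon\lambda^C/K_0)$, we may therefore keep only the terms whose three partial sums lie on $\cC$, and replace each $G$ by $(2iK)^{-1}X_\vartheta$. We choose $C_2$ so that this error is $O(\epsilon\lambda^{-6})$.

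In a remaining term, $\gamma_1$ and $\gamma_4$ are of type N, and $\gamma_2,\gamma_3$ are of type S. Hence $\gamma_4=-\gamma_1$ and $\gamma_3=-\gamma_2$. Write $\gamma_1=K(1,-e_1)$ and $\gamma_2=K'(0,e_1-\vartheta)$, with $K$ and $K'$ of either sign. The Minkowski square of $\gamma_1+\gamma_2$ is $2K'(K'-K)(1-\vartheta_1)$, so $K'=K$. The same applies to $-\gamma_3$. The channel frequencies are distinct, so all four factors come from one channel.

Each $X_\vartheta$ propagates forward in time, so only the order $A^{\rm in},B_1,B_2,A^{\rm out}$ survives. The two signs of $K$ each contribute the factor $\frac12$. We conclude that
\begin{equation}\label{chain}
\int\sfm uv=\epsilon\sum_{\alpha,\nu,c}\varpi_c\int\chi_\alpha\,v_0\,A^{\rm out}_{\alpha\nu}X_{e_1}B_{2\alpha}X_{\vartheta_c}B_{1\alpha}X_{e_1}\big(A^{\rm in}_{\alpha\nu}u_0\big)+O(\epsilon\lambda^{-6}).
\end{equation}

\emph{Step 5: summation.} With $w$ as in \eqref{coords} and $z'=z-w$, we have
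\[
X_{e_1}B_{2\alpha}X_{\vartheta_c}B_{1\alpha}X_{e_1}A(z)=\iint_{s,\sigma>0}e^{-w_0}\,\Xi\,A(z')\,ds\,d\sigma,\qquad
\Xi=\int_{t'}^{t-\sigma}B_{1\alpha}(\tau)B_{2\alpha}(\tau+\sigma)\,d\tau .
\]
Here $0\le\Xi\le1$. Since $s,\sigma\ge40\delta$ on the support of $V_\alpha$, we have $\Xi=1$ there. Sum over $\nu$ in \eqref{chain}, using \eqref{products}. Up to $O(\epsilon^2\lambda^C)$, the result is
\[
\sum_\alpha\int\chi_\alpha(r)\sum_c\varpi_c\iiint(w_0-w_1)^{d-1}V_\alpha(z,z-w)\,u_0(r,z-w)\,v_0(r,z)\,ds\,d\sigma\,dz\,dr .
\]
The sum over $c$ is a Riemann sum of mesh $1/N$. Its integrand has Lipschitz constant at most $\epsilon\lambda^C$, with $C$ independent of $C_1$ and $C_2$. We fix $C_1$ so large that the sum can be replaced by the integral, with total error $O(\epsilon\lambda^{-6})$. By \eqref{coords},
\[
\int\sfm uv=\sum_\alpha\int\chi_\alpha(r)\,\la V_\alpha u_0(r),v_0(r)\ra\,dr+O(\epsilon\lambda^{-6}).
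\]
We may replace $V_\alpha$ by $\Pi_{j\lambda}V_\alpha\Pi_{j\lambda}$, at a cost $O(\epsilon^2\lambda^C)$. By the formulas for $u_0$ and $v_0$, the $J$th derivative in $r$ of the pairing is then at most $\epsilon(Cj\lambda)^J$ near $r_0$. So \eqref{extrap} allows us to evaluate the pairing at $r_0$, with error $\epsilon(Cje^{-j})^J$. Summing over $\alpha$, we obtain
\[
\int\sfm uv=\la\psi V\psi\,u_0(r_0),v_0(r_0)\ra+O(\epsilon\lambda^{-6}).
\]
Together with \eqref{muv} and \eqref{u0}, this is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{half}]
Take $j$ large, with $a_j<r_*$. Let $q^{(2)}=0$. Let $q^{(1)}$ be a small multiple of a product of cutoffs in $t$ and in $r$, chosen to be a layer with carrier zero which is positive at $t=\frac12$, $r=a_j-\frac32j^{-2}$. By Lemma \ref{taillemma} with $q=0$, this pair satisfies $(H_{j+1})$ if the multiple is small enough.

Now apply Proposition \ref{step} repeatedly. The series $\sum_i\epsilon_i^{1/9}\lambda_i^{C(s+1)}$ converges for every $s$, so the potentials converge in $C^\infty$. All the later layers lie in $\{0<r<a_{j+1}\}$, which gives (1). At stage $i$, causality gives $\|1_I(R_{q^{(1)}}(0)-R_{q^{(2)}}(0))1_I\|\le\epsilon_i$. The operator $R_q(0)$ depends continuously on $q\in L^\infty$, so this norm vanishes in the limit. Property (2) follows from \eqref{kernel}.
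\end{proof}

\section{Nonuniqueness in a bounded domain}\label{s8}
We prove Theorem \ref{thm3} by moving Proposition \ref{half} to the edge of $\W$ with a conformal map. Choose coordinates so that $\Sigma=(-T/2,T/2)\times\partial\Omega$, $B(0,R)\subset\Omega$ and $Re_1\in\partial\Omega$. Put $R_0=R-T/2>0$ and $x_*=(0,R_0e_1)$. For small $\varepsilon\ge0$, define the following subsets of $M$:
\begin{gather*}
\mathcal F=\{\dist(x',\partial\Omega)\le(1+\varepsilon)(T/2+t)\},\qquad
\cP=\{\dist(x',\partial\Omega)<(1+\varepsilon)(T/2-t)\},\\
\mathcal H=\{|x'-(R_0/2+\varepsilon)e_1|^2-t^2\le R_0^2/4\},\qquad\cK=\mathcal H\cap\mathcal F\cap\overline{\cP}.
\end{gather*}
For $\varepsilon=0$, we have $|x'|\ge R_0+|t|$ on $\mathcal F\cap\overline{\cP}$. On $\mathcal H$ we have $|x'|\le R_0+|t|$, with equality only at $x_*$. So the compact set $\cK$ shrinks to $x_*$ as $\varepsilon\to0$. For $\varepsilon>0$, the point $x_\varepsilon=(0,(R_0+\varepsilon)e_1)$ belongs to $\partial\mathcal H\cap\W$.

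Put $X=x-(0,\varepsilon e_1)$ and $\varsigma=|X'|^2-t^2$. Then $\mathcal H=\{\varsigma\le R_0X_1\}$. Near $x_*$, the inversion $X\mapsto X/\varsigma$ is conformal, preserves the time orientation, and maps $\mathcal H$ to a half-space. Composing it with a translation, we get a map $\Phi$ which takes $\mathcal H$ to $\{r\ge0\}$ and $x_\varepsilon$ to the point $t=\frac12$, $r=0$, $y=0$. With $L=\partial_t^2-\Delta$, it satisfies
\[
L\big(\varsigma^{-\frac{n-1}2}u\circ\Phi\big)=\varsigma^{-\frac{n+3}2}(Lu)\circ\Phi .
\]
Fix a small double cone $U'$ centered at $\Phi(x_\varepsilon)$. Then take $\varepsilon>0$ so small that $U_0=\Phi^{-1}(U')$ satisfies $\cK\subset U_0\subset U\cap M^o$.

Let $q^{(k)}$ be given by Proposition \ref{half}, and put $\tilde q^{(k)}=\varsigma^{-2}q^{(k)}\circ\Phi$ in $U_0$. These functions are supported in $\mathcal H$. Since $U'$ is causally convex, $L+\tilde q^{(k)}$ has a retarded inverse $G^{(k)}$ in $U_0$. If $\phi\in C_c^\infty(U_0\setminus\mathcal H)$, then $G^{(1)}\phi=G^{(2)}\phi$ outside $\mathcal H$.

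Choose $\chi\in C_c^\infty(U_0)$ equal to $1$ near $\cK$, and set $h^{(k)}=-\chi\tilde q^{(k)}$. If $r_*$ is small, these potentials differ at a point of $\W$ near $x_\varepsilon$.

Let $p$ solve \eqref{problem} with $b=0$, $h=h^{(1)}$, and $F$ vanishing in $U$. For small data, the characteristic speeds are less than $1+\varepsilon$. So $p$ is supported in $\mathcal F$, and small solutions are unique in $\cP$. In $\cP\cap U_0$ we have $(L+\tilde q^{(1)})p=0$.

The support of $[L,\chi]p$ is contained in $\mathcal F$ and is disjoint from $\mathcal H\cap\overline{\cP}$. Multiplying this function by a cutoff, we obtain $\phi\in C_c^\infty(U_0\setminus\mathcal H)$, supported in $\mathcal F$ and equal to $[L,\chi]p$ in $\cP$. Since $\cP$ is a past set, $\chi p=G^{(1)}\phi$ in $\cP\cap U_0$.

The function $u=(G^{(2)}-G^{(1)})\phi$ is supported in $\mathcal H\cap\mathcal F$. Its restriction to $\cP$ is therefore supported in $\cK$, and we extend it by zero. We check that $p+u$ solves the equation with $h^{(2)}$ in $\cP$. Near $\cK$, we have $p+u=G^{(2)}\phi$, while $\phi=0$ and $F=0$. Away from $\cK$, we have $u=0$ and $h^{(1)}p=h^{(2)}p=0$.

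By uniqueness, $p+u$ is the solution of the second problem in $\cP$. It equals $p$ near $\Sigma$, so the two DN maps agree. This proves Theorem \ref{thm3}. \qed

\end{document}
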